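\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\BC}{\mathbb C}\newcommand{\BZ}{\mathbb Z}\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}\newcommand{\BH}{\mathbb H}\newcommand{\TT}{\mathbf T}
\newcommand{\CZ}{\mathcal Z}\newcommand{\CS}{\mathcal S}\newcommand{\CH}{\mathcal H}
\newcommand{\fg}{\mathfrak g}\newcommand{\fp}{\mathfrak p}\newcommand{\ft}{\mathfrak t}
\newcommand{\fS}{\mathfrak S}\newcommand{\bd}{\mathbf d}\newcommand{\sk}{\mathsf k}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Exp}{Exp}\DeclareMathOperator{\Log}{Log}\DeclareMathOperator{\Sym}{Sym}
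\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\JK}{JK}\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Or}{O}\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\title{The elliptic genus of heterotic matrix strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Heterotic matrix string theory predicts that the two-dimensional $\Or(n)$ gauge theory on $n$ type I D1-branes flows to the $n$-th symmetric orbifold of the heterotic string. We prove the resulting identity of elliptic genera for every $n$, with all equivariant and flavour parameters. The generating series of the Jeffrey-Kirwan residues of the gauge theories is the Dijkgraaf-Moore-Verlinde-Verlinde exponential of the Hecke transforms of the genus of one string. We express the residues through Clifford modules on stacks of commuting symmetric matrices, determine their poles by factorisation, and conclude by the vanishing of Jacobi forms of negative index.
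\end{abstract}
\maketitle

\section{Introduction}
\subsection{Heterotic matrix strings}
Polchinski-Witten \cite{PW} identified the D1-brane of type I string theory with the $\mathrm{Spin}(32)/\BZ_2$ heterotic string. A stack of $n$ such branes carries an $\mathcal N=(0,8)$ gauge theory with group $\Or(n)$, eight real scalars in the symmetric representation and $32$ chiral fermions in the vector representation. In 1997, Banks-Motl \cite{BM}, Lowe \cite{Lowe} and Rey \cite{Rey} proposed that this theory flows to the orbifold of $n$ free heterotic strings by the symmetric group. This is the heterotic form of matrix string theory \cite{DVV}.

The elliptic genus is constant along the flow, and there is a formula for it at each end. The proposal therefore predicts, for every $n$, an identity between a sum of multidimensional residues of theta functions and a polynomial in Hecke transforms. In this article we prove these identities.

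\subsubsection{Mathematical formulation}\label{sec:formulation}
Let $E=\BC/(\BZ+\tau\BZ)$. For $e=0,\frac12,\frac{1+\tau}2,\frac\tau2$ in $E[2]$, let $\theta_e$ be the first, second, third and fourth Jacobi theta function respectively, so that $\theta_e$ vanishes at $e$. We write $\theta=\theta_0$, denote by $\eta$ the Dedekind function, and abbreviate $f(a\pm b)=f(a+b)f(a-b)$. For $\ep\in\BC^4$ and $m\in\BC^{16}$, set
\begin{align*}
\sk_e(u)&=\frac{\theta_e(u)\prod_{a=1}^3\theta_e(u+\ep_a+\ep_4)}{\prod_{a=1}^4\theta_e(u+\ep_a)},&
K(u)&=\sk_0(u)\sk_0(-u),\\
v(u)&=\sk_0'(0)\,\frac{\prod_{l=1}^{16}\theta(m_l\pm u)}{\eta^{24}\prod_{a=1}^4\theta(\ep_a\pm2u)},&
v_e&=-\frac{\prod_{l=1}^{16}\theta_e(m_l)}{\eta^{12}\prod_{a=1}^4\theta(\ep_a)}.
\end{align*}
The functions $K$ and $v$ are even and elliptic in $u$. A flat $\Or(n)$-bundle on $E$ is given by $r$ pairs of points $\pm u_i$ and a subset $S\subset E[2]$, with $n=2r+|S|$. Its one-loop determinant is
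\[
f_{r,S}(u)=\prod_{e\in S}v_e\prod_{\{e\neq e'\}\subset S}\sk_{e+e'}(0)\ \prod_{i=1}^r\Big(v(u_i)\prod_{e\in S}K(u_i+e)\Big)\prod_{i<j}K(u_i\pm u_j),
\]
and the localisation formula of Benini-Eager-Hori-Tachikawa \cite{BEHT} reads
\begin{equation}\label{eqn:def}
\widetilde\CZ_n=\sum_{2r+|S|=n}\frac{1}{2^{r+|S|}\,r!}\sum_{u_*\in E^r}\JK_{u_*}(f_{r,S}).
\end{equation}
Here $\JK$ is the Jeffrey-Kirwan residue, recalled in Section \ref{sec:JK}; see \cite{KKLPV} and \cite[App.~B.2]{KKS} for its use with orthogonal groups. The relative signs of the sectors are those of the Weyl integration formula, and an overall sign $(-1)^n$ is a matter of convention.

The gauge theory has its parameters on the Calabi-Yau hyperplane
\[
\ft=\{\ep_1+\ep_2+\ep_3+\ep_4=0\}\subset\BC^4 .
\]
On $\ft$, however, the charges meeting at a point $u_*$ need not lie in a half-space, and then the residue is undefined. We follow the usual prescription: we compute \eqref{eqn:def} for generic $\ep\in\BC^4$ and restrict afterwards. The \emph{elliptic genus of $n$ heterotic matrix strings} is
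\[
\CZ_n=\widetilde\CZ_n|_{\ft}.
\]

\subsubsection{The moduli space}
The classical vacua of the theory form the stack of quadruples of commuting symmetric $n\times n$ matrices modulo $\Or(n)$. This stack is cut out by an isotropic section of an orthogonal bundle, and so it carries a natural Clifford module. The same holds with $\Or(n)$ replaced by any of the subgroups
\[
G_{\bd}=\Or(d_0)\times\GL(d_1)\times\dots\times\GL(d_N)\times\Or(d_{N+1}),\qquad n(\bd):=d_0+2\sum_{j=1}^Nd_j+d_{N+1}=n.
\]
Our first result shows that the restriction to $\ft$ exists and has a geometric meaning.

\begin{theorem}[Theorem \ref{thm:expansion}]\label{thm:intro1}
The function $\widetilde\CZ_n$ has no pole along $\ft$, and the Fourier expansion of its restriction is
\[
\CZ_n=\sum_{N\geq0}(-1)^N\sum_{\substack{n(\bd)=n\\ d_1,\dots,d_N>0}}A_{\bd}.
\]
Here $A_{\bd}$ is an equivariant Euler characteristic of the Clifford module of $G_\bd$, twisted by an explicit series of tautological bundles.
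\end{theorem}

\subsection{Partition function}
Define the partition function $\CZ(q)=\sum_{n\geq0}\CZ_nq^n$. Its linear term is the elliptic genus of one heterotic string,
\begin{equation}\label{eqn:Z1}
\CZ_1(\ep,m,\tau)=-\frac{\frac12\sum_{e\in E[2]}\prod_{l=1}^{16}\theta_e(m_l)}{\eta^{12}\,\theta(\ep_1)\theta(\ep_2)\theta(\ep_3)\theta(\ep_4)}.
\end{equation}
Our main result determines all the other terms.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro2}
We have
\[
\CZ(q)=\exp\Bigg(\sum_{n\geq1}\frac{q^n}{n}\sum_{ad=n}\ \sum_{b=0}^{d-1}\CZ_1\Big(a\ep,am,\frac{a\tau+b}{d}\Big)\Bigg).
\]
\end{theorem}

By Dijkgraaf-Moore-Verlinde-Verlinde \cite{DMVV}, the right-hand side generates the elliptic genera of the symmetric orbifolds (cf.~\cite[Sec.~4]{HLV} for heterotic strings). Theorem \ref{thm:intro2} thus proves the heterotic matrix string conjecture at the level of elliptic genera. We take \eqref{eqn:def} as the definition of the genus, and we make no claim about the renormalisation group flow itself.

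\subsubsection{Strategy of the proof}
We never list the poles that contribute to \eqref{eqn:def}. Instead, we rewrite the sum of residues as an alternating sum of integrals over compact tori, one for each face of the affine Coxeter arrangement of type $C_r$ (Appendix \ref{app:alcove}). The Weyl integration formula turns these integrals into the series $A_\bd$, which gives Theorem \ref{thm:intro1}.

Next, the Clifford modules factorise where one of the four matrices has several distinct eigenvalues. This forces the plethystic logarithm of $\CZ(q)$ to have only the four simple poles of a single point moving in $\BC^4$ (Proposition \ref{prop:poles}). The argument applies directly to a family of series depending on integers $N\geq0$ and $b\geq1$, and we reach $\CZ(q)$ by polynomial extrapolation to $(N,b)=(-1,0)$.

Finally, a Fourier expansion only detects those poles in $\ep$ which do not move with $\tau$, but modular transformations bring every pole to this form. The first discrepancy between the two sides of Theorem \ref{thm:intro2} would then produce a non-zero holomorphic Jacobi form of negative index, which is impossible. This last step is modelled on Liu's proof of the rigidity of elliptic genera \cite{Liu}.

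\subsubsection{Product formula}
Set $p=e^{2\pi i\tau}$, $t_a=e^{2\pi i\ep_a}$ and $w_l=e^{2\pi im_l}$. Define Laurent polynomials $\mathsf c(j)$ by
\begin{equation}\label{eqn:c}
\sum_{j\in\BZ}\mathsf c(j)\,p^j=p^{-1}\prod_{k\geq1}\frac{1}{(1-p^k)^{16}\prod_{a=1}^4(1-p^kt_a)(1-p^kt_a^{-1})}.
\end{equation}

\begin{corollary}[Theorem \ref{thm:main}]\label{cor:intro}
With $\Exp$ the plethystic exponential \eqref{eqn:Exp}, we have
\[
\CZ(q)=\Exp\Bigg(-\frac1{\prod_{a=1}^4(1-t_a)}\sum_{n\geq1}\sum_{k\in\BZ}\sum_{\lambda\in D_{16}^+}\mathsf c\Big(nk-\frac{\lambda^2}2\Big)\,q^np^kw^\lambda\Bigg).
\]
\end{corollary}

Thus the multiplicity of a charge $(n,k,\lambda)$ depends only on its norm in the even unimodular lattice of signature $(17,1)$, as T-duality of the heterotic string requires. This symmetry relates gauge groups of different ranks.

\subsection{Relation to Donaldson-Thomas theory}
Commuting symmetric matrices describe zero-dimensional sheaves on $\BC^4$ with a symmetric self-duality. The $A_\bd$ are therefore orthogonal analogues of the $K$-theoretic invariants of Oh-Thomas \cite{OT}. Our isotropic section is the unframed, orthogonal version of those used for Quot schemes by Kool-Rennemo \cite{KR} and Fasola-Monavari \cite{FM}. The idea of combining Clifford modules with Okounkov's factorisation lemma \cite[Lemma~5.3.4]{Ok} is due to Kool-Rennemo, who used it to prove the Magnificent Four conjecture. Our moduli spaces are Artin stacks, and our insertions are quadratic in the tautological bundle, so we prove the required statements directly. The version of the lemma in Appendix \ref{app:fact} is close to the admissibility theorems of Kontsevich-Soibelman \cite[Sec.~6]{KS}, which also treat twists by quadratic forms.

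\subsection{String theory}
The symmetric orbifold has long been used in place of the gauge theory, for instance to count bound states of type I D-strings \cite{GMNT}, and Hecke sums appear in the comparison of D1-instantons with heterotic threshold corrections \cite{BFKOV}. The model with sixteen antiperiodic fermions, which describes the $E_8\times E_8$ string, corresponds to shifting eight of the $m_l$ by $\tau/2$. It is therefore also covered by Theorem \ref{thm:intro2}.

On the gauge theory side, residue sums of the form \eqref{eqn:def} have been evaluated for small $n$ in the study of E-strings \cite{KKLPV} and heterotic little strings \cite{KKS}. For the related D0-D8-O8 quantum mechanics, Hwang-Kim-Kim-Park \cite{HKKP} found plethystic formulas by computing low orders. The closest precedent is the work of Kolo\u{g}lu \cite{Kol} on type II matrix strings, where modularity is used to match the two genera for $n\leq7$. We know of no earlier proof of the heterotic identity for general $n$.

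\section{Moduli space of commuting symmetric matrices}\label{sec:moduli}
\subsection{Characters}
Vector spaces are $\BZ/2$-graded and obey the Koszul sign rule. If a space is also graded by monomials, called \emph{weights}, then $\ch$ denotes its character, with the odd part counted negatively. The character of a free supercommutative algebra is $\ch\Sym U=\Exp(\ch U)$, where
\begin{equation}\label{eqn:Exp}
\Exp f(y_1,y_2,\dots)=\exp\sum_{k\geq1}\frac1kf(y_1^k,y_2^k,\dots).
\end{equation}
We write $\Log$ for the inverse of $\Exp$. We set $\kappa=t_1t_2t_3t_4$ and $\TT=\{\kappa=1\}\subset(\BC^*)^4$. We also use the square root $\varrho=e^{\pi i(\ep_1+\dots+\ep_4)}$ of $\kappa$, and restriction to $\TT$ means setting $\varrho=1$.

\subsection{Zero-locus construction}
Let $G$ be a finite product of groups $\Or(U)$ and $\GL(U)$, with Lie algebra $\fg$. Let $\fp$ be the direct sum of the spaces of self-adjoint endomorphisms of $U$ for the orthogonal factors, and of $\End U$ for the linear ones. Both $\fg$ and $\fp$ act on the direct sum of all the spaces $U$, whose dimension we denote by $\ell$. The trace form is non-degenerate on both, and the commutator maps $\fp\times\fp$ to $\fg$.

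On the smooth stack $[\fp^4/G]$, the bundle $\mathcal L=\Lambda^2\BC^4\otimes\fg$ is orthogonal for the product of the wedge pairing and the trace form. The stack of commuting quadruples $(x_1,\dots,x_4)$ is the zero locus of the section
\[
s=\sum_{a<b}(e_a\wedge e_b)\otimes[x_a,x_b].
\]
This section is isotropic. Indeed, summing over the cyclic permutations $(a,b,c)$ of $(1,2,3)$, the Jacobi identity gives
\begin{equation}\label{eqn:jacobi}
\sum\tr\big([x_4,x_a][x_b,x_c]\big)=\tr\Big(x_4\sum[x_a,[x_b,x_c]]\Big)=0.
\end{equation}

\subsection{The Clifford module}
Let $\psi_1,\psi_2,\psi_3$ be $\fg$-valued odd variables and set
\[
\CS=\BC[x_1,x_2,x_3,x_4]\otimes\Lambda(\psi_1,\psi_2,\psi_3).
\]
Here and below, a matrix stands for the collection of its coordinates. We give $x_a$ weight $t_a$ and homological degree $0$, and $\psi_a$ weight $t_at_4$ and homological degree $1$. Let $\delta$ be the odd derivation with $\delta x_a=0$ and $\delta\psi_a=[x_4,x_a]$, and let
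\[
\omega=\tr\big(\psi_1[x_2,x_3]+\psi_2[x_3,x_1]+\psi_3[x_1,x_2]\big).
\]
Then $\delta\omega=0$ by \eqref{eqn:jacobi}, so $\delta+\omega$ has square zero. The exterior algebra is the spinor module of $\mathcal L$, and $\delta+\omega$ is Clifford multiplication by $s$.

\begin{definition}
An \emph{insertion} is a finite-dimensional representation $F$ of $G$, graded by parity, weight and homological degree, together with an odd $G$-equivariant $\BC[x_4]$-linear differential on $\BC[x_4]\otimes F$ which preserves weights and has homological degree $-1$. The weights may involve further variables besides the $t_a$.
\end{definition}

We keep writing $\delta$ for the total differential on $\CS\otimes F$, and we set
\[
C(F)=(\CS\otimes F)^G,\qquad d=\delta+\omega.
\]
The differential $d$ only preserves the restrictions of the weights to $\TT$. To retain a finer grading, we give an element of weight $\mu$ and homological degree $k$ the \emph{modified weight} $\mu\varrho^{-k}$. Both $\delta$ and $\omega$ multiply modified weights by $\varrho$, so the cohomology $H(C(F),d)$ is graded by them. We always use this grading on $H(C(F),d)$.

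\subsection{Invariants}
For an insertion $F$ we define, using the original weights,
\begin{equation}\label{eqn:bracket}
\langle F\rangle=t_4^{-\dim\fg}\ch C(F)=t_4^{-\dim\fg}\int\str_F(g)\,\frac{\prod_{a=1}^3\det_\fg(1-t_at_4g)}{\prod_{a=1}^4\det_\fp(1-t_ag)}\,dg.
\end{equation}
The integral is taken over a maximal compact subgroup of $G$ with its probability measure, for $|t_a|<1$.

\begin{prop}\label{prop:clifford}
Let $F$ be an insertion.
\begin{enumerate}
\item The series $\langle F\rangle$ is a rational function with no pole along $\TT$.
\item The series $\ch H(C(F),d)$ is a rational function whose denominator is a product of factors $1-t_a^k$, and
\[
\langle F\rangle|_\TT=t_4^{-\dim\fg}\ch H(C(F),d)|_\TT.
\]
\item If $F$ has trivial weights, then $\langle F\rangle|_\TT$ is symmetric in $t_1,\dots,t_4$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $C=C(F)$. It is a finite module over $B=\BC[\fp^4]^G$. Let $P$ be the polynomial ring on the symbols $\tr x_a^k$, for $a\leq4$ and $1\leq k\leq\ell$. Let $P'$ be obtained from $P$ by adjoining one variable for each member of a finite set of non-constant homogeneous generators of $\BC[x_1,x_2,x_3]^G$. Both rings map to $B$. No variable of $P'$ has a weight which is trivial on $\TT$.

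\emph{Finiteness.} Let $\CH$ be the cohomology of $(C[\hbar],\delta+\hbar\omega)$. On $\CS\otimes F[\hbar]$, the supercommutator of $\delta+\hbar\omega$ with multiplication by $\psi_a$ is multiplication by $[x_4,x_a]$. Its supercommutator with $\partial/\partial\psi_a$ is multiplication by $\hbar[x_b,x_c]$. Taking invariants is exact. Hence $\CH$ and $H(C,\delta)$ are annihilated by the invariants in the ideal of the locus where $x_4$ commutes with $x_1,x_2,x_3$. Likewise, $H(C,d)$ is annihilated by the invariants in the ideal of the zero locus of $s$.

The ring $B$ is generated by traces of words in the $x_a$, taken on the individual spaces $U$ \cite{Pr}. Suppose that $x_4$ commutes with the other matrices and that the variables of $P'$ vanish at $x$. Then the words without $x_4$ have zero trace, and the words containing $x_4$ are nilpotent. So all invariants of positive degree vanish at $x$. The same conclusion holds if all four matrices commute and the variables of $P$ vanish. By the graded Nakayama lemma, $\CH$ is finite over $P'[\hbar]$, $H(C,\delta)$ is finite over $P'$, and $H(C,d)$ is finite over $P$. Since $\ch C=\ch H(C,\delta)$, this proves (1) and the first claim of (2).

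\emph{Comparison.} For a finite $P'$-module $M$, graded by weights restricted to $\TT$, set
\[
\chi(M)=\frac{\sum_i(-1)^i\ch\Tor_i^{P'}(M,\BC)}{\prod_\mu(1-\mu)},
\]
where $\mu$ runs over the weights of the variables of $P'$. This is additive in exact sequences. For $H(C,\delta)$ and $H(C,d)$, it is the restriction to $\TT$ of the rational function $\ch M$. For $c\in\BC$, the long exact sequence of multiplication by $\hbar-c$ gives
\[
\chi\big(H(C,\delta+c\omega)\big)=\chi\big(\operatorname{coker}(\hbar-c\,|\,\CH)\big)-\chi\big(\ker(\hbar-c\,|\,\CH)\big).
\]
The numerator on the right is the Euler characteristic of the Koszul complex of $\CH$ with respect to $\hbar-c$ and the variables of $P'$. In each weight, it equals the alternating sum of the ranks of the finite $\BC[\hbar]$-modules $\Tor_i^{P'}(\CH,\BC)$. It is therefore independent of $c$. Taking $c=0$ and $c=1$ proves (2).

\emph{Symmetry.} As $\langle F\rangle$ does not depend on the differential of $F$, we may take the latter to be zero. The group $\SL_4$ acts on $\fp^4$ and orthogonally on $\mathcal L$, preserving $s$. Since it is simply connected, its action lifts to the spinor module. The lifted action commutes with $G$: the commutator with an element of $G$ is scalar by Schur's lemma, and $\SL_4$ has no characters. The weights of the spinor module are stable under inversion, so they are the weights of $\Lambda(\psi_1,\psi_2,\psi_3)$ multiplied by $(t_1t_2t_3t_4^3)^{-\frac12\dim\fg}=t_4^{-\dim\fg}$.

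Thus $\SL_4$ acts on $H(C,d)$. The normaliser of $\TT$ acts compatibly on $P$, and hence on the finite-dimensional spaces $\Tor_i^P(H(C,d),\BC)$. Their characters, multiplied by $t_4^{-\dim\fg}$, are therefore symmetric, and (3) follows from (2).
\end{proof}

\section{The partition function}
\subsection{Jeffrey-Kirwan residues}\label{sec:JK}
Fix a real linear form $\xi$ on $\BR^r$ which lies in no proper rational subspace. Let $Q_j$ be finitely many integral linear forms, contained in an open half-space. The Jeffrey-Kirwan residue \cite{JK,BV} is the unique linear functional on germs $h(u)/\prod_jQ_j(u)^{n_j}$, with $h$ holomorphic, that has the following properties. It depends only on the homogeneous component of degree $-r$. It vanishes if the forms in the denominator do not span. For a basis $(Q_j)_{j\in J}$, it sends $1/\prod_{j\in J}Q_j$ to $|\det(Q_j)|^{-1}$ if $\xi$ lies in the cone spanned by the basis, and to $0$ otherwise. By uniqueness, enlarging the set of forms within a half-space does not change it. We write $\JK_{u_*}$ for its translate to a point $u_*$.

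The poles of $f_{r,S}$ come from the factors $\theta(Q(u)+e+\ep_a)$, where
\begin{equation}\label{eqn:charges}
(Q,e)=(\pm u_i\pm u_j,0),\quad(\pm2u_i,0),\quad(\pm u_i,e)\text{ with }e\in S.
\end{equation}
At $u_*$ we use the \emph{charges} $Q$ of the factors which vanish there. Call $\ep$ \emph{generic} if $\ep_1,\dots,\ep_4,1,\tau$ are linearly independent over $\BQ$. In that case the charges at any point lie in an open half-space, since a positive relation among them would make a positive combination of the $\ep_a$ vanish in $E$. Only finitely many points contribute, and \eqref{eqn:def} is well defined.

\begin{example}
For $n=2$ there are six isolated flat bundles and sixteen contributing poles, and
\[
\CZ_2=\frac14\sum_{\{e\neq e'\}}v_ev_{e'}\,\sk_{e+e'}(0)+\frac{\sk_0'(0)}{4\theta'(0)}\sum_{a=1}^4\sum_{e\in E[2]}\frac{\prod_l\theta_e(m_l\pm\frac{\ep_a}2)}{\eta^{24}\,\theta(2\ep_a)\prod_{b\neq a}\theta(\ep_b\pm\ep_a)}.
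\]
\end{example}

\subsection{Modularity}
Set $\Theta(z)=\prod_{k\geq0}(1-p^kz)(1-p^{k+1}z^{-1})$, so that $\Theta(pz)=\Theta(z^{-1})=-z^{-1}\Theta(z)$. With $z=e^{2\pi iu}$ and $\phi=\prod_{k\geq1}(1-p^k)$, we have $\eta=p^{1/24}\phi$ and
\begin{equation}\label{eqn:theta}
\begin{aligned}
\theta_0(u)&=ip^{\frac18}\phi\,z^{-\frac12}\Theta(z),&\theta_{\frac12}(u)&=p^{\frac18}\phi\,z^{-\frac12}\Theta(-z),\\
\theta_{\frac\tau2}(u)&=\phi\,\Theta(p^{\frac12}z),&\theta_{\frac{1+\tau}2}(u)&=\phi\,\Theta(-p^{\frac12}z).
\end{aligned}
\end{equation}
By a \emph{denominator} we mean a finite product $\Delta$ of functions $\Theta(e^{2\pi i\mu(\ep)})$, where the $\mu$ are non-zero integral linear forms. We write $\ep^2=\sum\ep_a^2$ and $m^2=\sum m_l^2$.

\begin{lemma}\label{lem:modular}
There is a denominator $\Delta$ such that $\Delta\widetilde\CZ_n$ extends holomorphically to $\BC^4\times\BC^{16}\times\BH$. The function $\widetilde\CZ_n$ is invariant under $\tau\mapsto\tau+1$ and under translations of $\ep$ by $\ft\cap\BZ^4$. Moreover, with $\sigma=\sum\ep_a$,
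\[
\widetilde\CZ_n\Big(\frac\ep\tau,\frac m\tau,-\frac1\tau\Big)=\exp\Big(\frac{\pi i}\tau\big(n(m^2-\ep^2)+n(n-1)\ep_4\sigma\big)\Big)\,\widetilde\CZ_n(\ep,m,\tau).
\]
\end{lemma}

\begin{proof}
The coordinates of a contributing point are fixed rational combinations of $\ep_1,\dots,\ep_4,1,\tau$. A theta function of such a combination vanishes for generic $\ep$ only if it vanishes identically. Each residue is thus a holomorphic function divided by powers of $\eta$ and $\theta'(0)$, and by theta functions of such combinations which are not identically zero. Each of the latter either vanishes nowhere or divides a denominator. This proves the first claim.

The translations of $\ep$ fix $\sk_e$, $v$ and $v_e$. The map $\tau\mapsto\tau+1$ multiplies $\theta_0$ and $\theta_{1/2}$ by $e^{\pi i/4}$, exchanges the other two theta functions and changes the sign of $\eta^{12}$. Hence it permutes the $f_{r,S}$.

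The last transformation exchanges $\theta_{1/2}$ and $\theta_{\tau/2}$, and multiplies every theta function by $\sqrt{-i\tau}\,e^{\pi iu^2/\tau}$, with an extra factor $-i$ for $\theta_0$. It multiplies $\eta$ by $\sqrt{-i\tau}$. Up to relabelling $E[2]$, it therefore multiplies $v_e$, $\sk_e(0)$, $K(u)$ and $v(u)\,du$ by $e^{\pi i\nu/\tau}$, where $\nu$ is respectively
\[
m^2-\ep^2,\qquad2\ep_4\sigma,\qquad4\ep_4\sigma,\qquad2(m^2-\ep^2)+2\ep_4\sigma.
\]
These add up to the stated exponent in every sector. Finally, the residue of a differential form is invariant under the rescaling $u\mapsto u/\tau$.
\end{proof}

Let $\mathfrak a$ be $\BC^4$ or $\ft$. We call a meromorphic function $f$ on $\mathfrak a\times\BC^{16}\times\BH$ \emph{tame} if, for some denominator $\Delta$ on $\mathfrak a$, the product $\Delta f$ is holomorphic and is a Laurent series in $p$ with finitely many negative powers. Dividing this series formally by $\Delta$ gives the \emph{Fourier expansion} of $f$. Each factor $\Theta(z)$ of $\Delta$ is $1-z$ times an invertible power series in $p$, which gives the following principle.
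\begin{equation}\label{eqn:principle}
\parbox{0.85\textwidth}{For an affine hyperplane $H\subset\mathfrak a$, the order of the pole of a tame function along $H\times\BC^{16}\times\BH$ is the largest order of the poles of its Fourier coefficients along $H$.}
\end{equation}
If a tame function on $\BC^4$ has no pole along $\ft$, its restriction is tame, and the Fourier expansion restricts term by term.

\subsection{Fourier expansion}\label{sec:fourier}
Let $N\geq0$ and $\bd\in\BZ_{\geq0}^{N+2}$. Take spaces $V_j$ of dimension $d_j$, with $V_0$ and $V_{N+1}$ orthogonal, and apply Section \ref{sec:moduli} to $G=G_\bd$. Introduce variables $z_1,\dots,z_N$, and set $z_0=1$ and $z_{N+1}=p^{1/2}$. A monomial is \emph{positive} if it is a non-empty product of the ratios $z_{j+1}/z_j$. Let
\[
V=V_0+p^{\frac12}V_{N+1}+\sum_{j=1}^N\big(z_jV_j+z_j^{-1}V_j^*\big).
\]
For $U=V$, $S^2V$ or $\Lambda^2V$, every monomial occurring in $\sum_{k\in\BZ}p^kU$ is positive, trivial, or the inverse of a positive one. The trivial parts are $V_0$, $\fp$ and $\fg$ respectively. We denote the positive part by $U_+$. Set
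\begin{align*}
\mathsf L_\bd={}&\sum_{a=1}^4(t_a+t_a^{-1})(S^2V)_+-\Big(2+\sum_{a=1}^3\big(t_at_4+t_a^{-1}t_4^{-1}\big)\Big)(\Lambda^2V)_+\\
&-\sum_{l=1}^{16}(w_l+w_l^{-1})V_+-\sum_{l=1}^{16}w_lV_0,\\
F_\bd={}&\Sym(\mathsf L_\bd)\otimes\bigotimes_{j=1}^N\det(z_jV_j)^{-8},
\end{align*}
where the terms with a minus sign are odd. The coefficient of each monomial in $z_1,\dots,z_N,p^{1/2}$ is finite-dimensional, so $\langle F_\bd\rangle$ is defined termwise. The exponent of $z_j$ records the action of the centre of $\GL(V_j)$. Hence $\langle F_\bd\rangle$ is a power series in $p^{1/2}$ which does not involve $z_1,\dots,z_N$. We define
\begin{equation}\label{eqn:A}
A_\bd=(-c_0)^{d_0}(-c_1)^{d_{N+1}}\,p^{2(d_1+\dots+d_N)}\,\langle F_\bd\rangle,\qquad c_0=p\varrho\prod_lw_l^{-\frac12},\quad c_1=p^{-1}\varrho.
\end{equation}
This does not change if a zero among $d_1,\dots,d_N$ is deleted.

\begin{theorem}\label{thm:expansion}
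The function $\widetilde\CZ_n$ is tame and independent of $\xi$, and its Fourier expansion is
\begin{equation}\label{eqn:expansion}
\sum_{N\geq0}(-1)^N\sum_{\substack{n(\bd)=n\\ d_1,\dots,d_N>0}}A_\bd.
\end{equation}
It has no pole along $\ft$. The Fourier coefficients of $\CZ_n$ are symmetric in $t_1,\dots,t_4$, and their denominators are products of factors $1-t_a^k$.
\end{theorem}

\begin{proof}
Fix $\ep$ with $\im\ep_a>0$, and let $\im\tau$ be large, with $\ep$ generic. Proposition \ref{prop:alcove} writes the residue sum of $f_{r,S}$ as a sum over the faces of the affine arrangement of type $C_r$ in $(\BR/\BZ)^r$. The function $f_{r,S}$ is invariant under the $2^rr!$ signed permutations. Each orbit of faces contains exactly one face of the alcove $0\leq y_1\leq\dots\leq y_r\leq\frac12$. On such a face of dimension $N$, some number $r_0$ of the coordinates equal $0$, some number $r_1$ equal $\frac12$, and the others form $N$ groups of equal coordinates, of sizes $d_1,\dots,d_N>0$. Its stabiliser has order $2^{r_0+r_1}r_0!\,r_1!\prod d_j!$.

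Put $S_0=S\cap\{0,\frac12\}$ and $S_1=S\setminus S_0$, and let $d_0=2r_0+|S_0|$ and $d_{N+1}=2r_1+|S_1|$. The face then enters \eqref{eqn:def} with coefficient
\[
\frac{(-1)^N}{2^{r_0+|S_0|}r_0!\cdot d_1!\cdots d_N!\cdot2^{r_1+|S_1|}r_1!}.
\]
Up to the sign, these are the constants in the Weyl integration formula for $G_\bd$. Indeed, for a class function $\varphi$ on the compact orthogonal group, that formula reads
\[
\int_{\Or(d)}\varphi=\sum_{\substack{R\subset\{\pm1\}\\2k+|R|=d}}\frac1{2^{k+|R|}k!}\int_{(S^1)^k}\varphi(\zeta)\prod_{\alpha<\beta}{}'\,(1-\zeta_\alpha\zeta_\beta).
\]
Here $\zeta$ consists of $R$ and $k$ pairs of mutually inverse variables, and the prime omits the factors of these $k$ pairs.

It remains to identify the integrand. On the torus over the face, the numbers $e^{\pm2\pi iu_i}$ and $e^{2\pi ie}$, for $e\in S$, are the weights of $V$ modulo powers of $p$. Here $z_j=p^{y}$, where $y$ is the value of the $j$-th group of coordinates. Set
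\[
g(z)=\frac{\Theta(z)\prod_{a\leq3}\Theta(t_at_4z)}{\prod_{a\leq4}\Theta(t_az)},\qquad
h_0(z)=c_0\frac{\prod_l\Theta(w_lz)}{\prod_a\Theta(t_az^2)},\qquad
h_1(z)=c_1\frac{\prod_l\Theta(p^{\frac12}w_lz)}{\prod_a\Theta(t_az^2)}.
\]
By \eqref{eqn:theta}, with $z=e^{2\pi iu}$, we have
\begin{gather*}
K(u)=t_4^{-2}g(z)g(z^{-1})=g(z)g(p/z),\qquad\frac{\sk_0'(0)}{-2\pi i}=t_4^{-1}\lim_{z\to1}\frac{g(z)}{1-z},\\
\sk_{\frac12}(0)=t_4^{-1}g(-1),\qquad\sk_{\frac\tau2}(0)=g(p^{\frac12}),\qquad\sk_{\frac{1+\tau}2}(0)=g(-p^{\frac12}),\\
v_0=-h_0(1),\qquad v_{\frac12}=-h_0(-1),\qquad v_{\frac\tau2}=-h_1(1),\qquad v_{\frac{1+\tau}2}=-h_1(-1),\\
\frac{v(u)}{\sk_0'(0)}=h_0(z)h_0(z^{-1})=h_1(p^{-\frac12}z)h_1(p^{\frac12}z^{-1})=p^2z^{-8}\frac{\prod_l\Theta(w_lz)\Theta(pw_l/z)}{\prod_a\Theta(t_az^2)\Theta(pt_a/z^2)}.
\end{gather*}
We use the three expressions for $v$ on the coordinates equal to $0$, equal to $\frac12$, and in between, respectively. We use the first expression for $K$ on the weights of $\fg$. On all other weights we use the second, translating $u$ so that $z$ and $p/z$ are both positive. The monomial prefactors then multiply to $t_4^{-\dim\fg}\prod_j\det(z_jV_j)^{-8}$ times the prefactor in \eqref{eqn:A}.

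For each of the self-dual representations $U=V_0,\fp,\fg$, the product of $\Theta(cz)$ over the weights $z$ of $U$ is
\[
\prod_z(1-cz)\prod_{k\geq1}(1-cp^kz)(1-c^{-1}p^kz).
\]
The factors $1-cz$ give the Weyl density, the determinants in \eqref{eqn:bracket} and the last term of $\mathsf L_\bd$. The other factors, together with the products $\Theta(cz)\Theta(cp/z)$ and $\Theta(\pm cp^{1/2})$ from the remaining weights, give $(1-cz)(1-c^{-1}z)$ once for each weight $z$ of the relevant positive part. They account for the other terms of $\mathsf L_\bd$. The series $\Sym\mathsf L_\bd$ converges uniformly on the torus for large $\im\tau$. Summing over $S$, we find that $\widetilde\CZ_n$ equals the convergent series \eqref{eqn:expansion}.

Now let $\Delta$ be as in Lemma \ref{lem:modular}. The Fourier coefficients of $\Delta\widetilde\CZ_n$ are entire in $(\ep,m)$. On a dense subset of $\{\im\ep_a>0\}$, they agree with the coefficients of the formal product of $\Delta$ and \eqref{eqn:expansion}. So they agree everywhere, which proves the first claim.

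The absence of a pole along $\ft$ follows from \eqref{eqn:principle} and Proposition \ref{prop:clifford}(1). On $\TT$, the coefficient of $(\Lambda^2V)_+$ in $\mathsf L_\bd$ is $-2-\sum_{a<b}t_at_b$. Thus $F_\bd$ is a combination of representations of $G_\bd$ with symmetric coefficients, and the last claim follows from Proposition \ref{prop:clifford}(2) and (3).
\end{proof}

\subsection{Factorisation}
We now work with Fourier expansions, in the ring $\BQ(\TT)[w^{\pm1/2}](\!(p^{1/2})\!)[\![q]\!]$. The operations $\Exp$ and $\Log$ act on all the variables. For integers $N\geq0$ and $b\geq1$, set
\[
\CZ_{N,b}=\sum_{\bd\in\BZ_{\geq0}^{N+2}}q^{n(\bd)}\,t_4^{2b\dim G_\bd}\,A_\bd|_\TT.
\]

\begin{lemma}\label{lem:twisted}
For every root of unity $\zeta$, the coefficients of $(1-t_4)\Log\CZ_{N,b}$ have no pole along $t_4=\zeta$.
\end{lemma}

\begin{proof}
We construct modules to which Lemma \ref{lem:fact} applies.

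\emph{Step 1: a differential on $F_\bd$.} Let $x_4$ act on $V$, by its transpose on the summands $V_j^*$. The operator $D=x_4\otimes1-1\otimes x_4$ on $V\otimes V$ exchanges $S^2V$ and $\Lambda^2V$. The quadratic terms of $\mathsf L_\bd$ form eight pairs
\begin{align*}
t_4(S^2V)_+&\to(\Lambda^2V)_+,&(\Lambda^2V)_+&\to t_4^{-1}(S^2V)_+,\\
t_at_4(\Lambda^2V)_+&\to t_a(S^2V)_+,&t_a^{-1}(S^2V)_+&\to t_a^{-1}t_4^{-1}(\Lambda^2V)_+,
\end{align*}
where $a=1,2,3$. Give the sources homological degree $1$ and all other generators degree $0$. Let $\delta$ be the odd derivation which is $D$ on the sources and zero on the other generators. Each coefficient of $F_\bd$ is now an insertion. The pairs $\psi_a\to x_a$ in $\CS$ have the same form.

\emph{Step 2: the modules.} Let $I$ be a finite set with a colouring $\gamma\colon I\to\{0,\dots,N+1\}$. Take $V_j=\BC^{\gamma^{-1}(j)}$, with the standard form for $j=0,N+1$, and let $C_\gamma=C(F_\bd)$ be the resulting complex with differential $d$. Let $R_I=\BC[\lambda_i:i\in I]$, with $\lambda_i$ of weight $t_4$, and let $\fS_\gamma\subset\fS_I$ be the stabiliser of $\gamma$. The characteristic polynomials of $x_4$ on the $V_j$ identify $\BC[x_4]^G$ with $R_I^{\fS_\gamma}$. Put
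\[
\widetilde C_\gamma=R_I\otimes_{R_I^{\fS_\gamma}}C_\gamma.
\]
This extension of scalars is free, so it commutes with cohomology. The group $\fS_\gamma$ acts on $C_\gamma$ through $G$, hence trivially.

For $i\in I$, let $o_i$ be a symbol which is odd of weight $qc_0$ if $\gamma(i)=0$, odd of weight $qc_1$ if $\gamma(i)=N+1$, and even of weight $q^2p^2t_4^{2b-1}$ otherwise. Let $\mathsf W_\gamma\in R_I$ be the product of the Vandermonde determinants of the colours $0$ and $N+1$, and of the squares of those of the other colours. Let
\[
T_\gamma=R_I\cdot\mathsf W_\gamma^{2b-1}\bigotimes_{i\in I}o_i\ \subset\ \bigotimes_{i\in I}\BC[\lambda_i]\,o_i.
\]
The generator is $\fS_\gamma$-invariant, because the Vandermonde signs cancel the Koszul signs. Its character is $q^{n(\bd)}t_4^{(2b-1)\dim G_\bd}$ times the prefactor in \eqref{eqn:A}. Define
\[
M_I=\bigoplus_\gamma T_\gamma\otimes_{R_I}H(\widetilde C_\gamma,d),\qquad\mathcal Y=1+\sum_{k\geq1}\ch M_{\{1,\dots,k\}}^{\fS_k}.
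\]
The invariants form the sum over $\bd$ of the spaces $H(C(F_\bd),d)$, each multiplied by the generator above. Proposition \ref{prop:clifford}(2) therefore gives $\mathcal Y|_\TT=\CZ_{N,b}$.

We use $t_1,t_2,\varrho,t_4$ as a basis of the weights in the $t_a$ and $\varrho$, and we call all variables other than $t_4$ auxiliary. Leaving aside $x_4$ and finitely many odd generators, the generators of $\CS\otimes F_\bd$ have non-zero auxiliary degrees in a strictly convex polyhedral cone which does not depend on $\bd$, with finitely many generators in each degree. So each auxiliary degree of $\CS\otimes F_\bd$ is finite over $\BC[x_4]$, and the finiteness hypotheses of Lemma \ref{lem:fact} hold.

\emph{Step 3: the maps.} A partition $\pi$ of $I$ decomposes $V$ into blocks. Let $G_\pi\subset G$ be the block-diagonal subgroup. The $x_a$, the $\psi_a$ and the quadratic terms of $\mathsf L_\bd$ split into diagonal and off-diagonal generators. The off-diagonal ones generate a $\delta$-stable ideal, and modulo this ideal $\omega$ is the sum of the corresponding elements for the blocks. Setting them to zero thus defines a map of complexes
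\begin{equation}\label{eqn:restriction}
\widetilde C_\gamma\to\bigotimes_{B\in\pi}\widetilde C_{\gamma|B}.
\end{equation}
We also have an inclusion $T_\gamma\subset\bigotimes_BT_{\gamma|B}$; it is here that we need $b\geq1$. Together they give $R_I$-linear maps $M_I\to\bigotimes_BM_B$, compatible with bijections and with refinement.

\emph{Step 4: invertibility.} Let $U_\pi\subset\BC^I$ be the locus where $\lambda_i\neq\lambda_{i'}$ whenever $i$ and $i'$ lie in different blocks. The inclusion of $T_\gamma$ is an isomorphism over $U_\pi$. We claim that \eqref{eqn:restriction} is a quasi-isomorphism there.

Let $X$ be the scheme of pairs $(x_4,\lambda)\in\fp\times U_\pi$ such that the $\lambda_i$ of colour $j$ are the roots of the characteristic polynomial of $x_4$ on $V_j$. Let $X_\pi\subset X$ be the subscheme where $x_4$ is block-diagonal and this condition holds block by block. By the Cayley-Hamilton and Chinese remainder theorems, the spectral projectors belonging to the blocks are polynomials in $x_4$ with coefficients regular on $U_\pi$. In particular, they are self-adjoint on $V_0$ and $V_{N+1}$. They define an equivariant morphism $X\to G/G_\pi$ with fibre $X_\pi$, so $X=G\times^{G_\pi}X_\pi$. Writing $\CS\otimes F_\bd=\BC[x_4]\otimes\mathcal B$, we get
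\[
\widetilde C_\gamma|_{U_\pi}=\big(\mathcal O(X_\pi)\otimes\mathcal B\big)^{G_\pi}.
\]
It therefore suffices to show that the submodule $\mathcal J\subset\mathcal O(X_\pi)\otimes\mathcal B$ generated by the off-diagonal generators is acyclic.

On $X_\pi$, the operator $D$ preserves the diagonal and the off-diagonal tensors. It is invertible on the latter, since its eigenvalues there are differences $\lambda_i-\lambda_{i'}$ across blocks. So $\delta$ maps the off-diagonal sources isomorphically to the off-diagonal targets. Let $h$ be the odd derivation which inverts this map and kills all other generators. Then
\[
dh+hd=\mathsf E+h(\omega),
\]
where $\mathsf E$ counts the off-diagonal generators in a monomial. The operator $\mathsf E$ is invertible on $\mathcal J$ and preserves the degree in the $\psi_a$. Multiplication by $h(\omega)$ raises this degree by two, and the degree is bounded. Hence $dh+hd$ is a null-homotopic automorphism of $\mathcal J$, and $\mathcal J$ is acyclic.

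\emph{Step 5: conclusion.} By Lemma \ref{lem:fact}, the coefficient of each auxiliary monomial in $(1-t_4)\Log\mathcal Y$ is a Laurent polynomial in $t_4$. We may set the counting variable of that lemma to $1$, since $|I|$ is bounded by the exponent of $q$. On the other hand, by Proposition \ref{prop:clifford}(2), the coefficient of a monomial in $q,p,w$ is a rational function whose denominator is a product of factors $1-t_a^k$. Multiply it by those factors which have $a\leq3$. The result involves only finitely many auxiliary monomials, so it is a Laurent polynomial. The factors with $a\leq3$ do not vanish identically on $\{t_4=\zeta\}\subset\TT$, and the lemma follows by restricting to $\TT$.
\end{proof}

\begin{prop}\label{prop:poles}
The coefficients of $\prod_{a=1}^4(1-t_a)\cdot\Log\CZ(q)$ are regular on $\TT$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:expansion}, the coefficients of $\Log\CZ(q)$ are symmetric and have poles only where some $t_a$ is a root of unity. It is thus enough to prove that $(1-t_4)\Log\CZ(q)$ has no pole along $t_4=\zeta$, for each root of unity $\zeta$.

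Deleting the zeros among $d_1,\dots,d_N$ gives
\[
\CZ_{N,b}=\sum_{k\geq0}\binom Nk\sum_{\substack{\bd\in\BZ_{\geq0}^{k+2}\\ d_1,\dots,d_k>0}}q^{n(\bd)}\,t_4^{2b\dim G_\bd}A_\bd|_\TT.
\]
This expression makes sense for all integers $N$ and $b$. Since $\binom{-1}k=(-1)^k$, Theorem \ref{thm:expansion} says that $\CZ(q)=\CZ_{-1,0}$.

Each coefficient of $(1-t_4)\Log\CZ_{N,b}$ is a polynomial in $N$ and $t_4^{2b}$ over $\BQ(\TT)$. Take $b$ divisible by the order of $\zeta$ and write $t_4=\zeta e^x$, so that $t_4^{2b}=e^{2bx}$. The coefficients of the negative powers of $x$ are then polynomials in $N$ and $b$. By Lemma \ref{lem:twisted}, they vanish for all $N\geq0$ and all such $b\geq1$. Hence they vanish identically, and in particular at $(N,b)=(-1,0)$.
\end{proof}

\subsection{Rigidity}
We now prove Theorem \ref{thm:intro2} and Corollary \ref{cor:intro}. Say that a tame function on $\ft\times\BC^{16}\times\BH$ has \emph{level $n$} if it is invariant under translations of $\ep$ by $\ft\cap\BZ^4$ and satisfies
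\[
f\Big(\frac\ep{c\tau+d},\frac m{c\tau+d},\frac{a\tau+b}{c\tau+d}\Big)=\exp\Big(\frac{\pi i\,nc\,(m^2-\ep^2)}{c\tau+d}\Big)f(\ep,m,\tau),\qquad\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\SL_2(\BZ).
\]
Levels add under multiplication. By Lemma \ref{lem:modular} and Theorem \ref{thm:expansion}, $\CZ_n$ has level $n$. So does the Hecke transform
\[
\mathsf T_n\CZ_1=\frac1n\sum_{ad=n}\sum_{b=0}^{d-1}\CZ_1\Big(a\ep,am,\frac{a\tau+b}d\Big).
\]
Indeed, it is tame with denominator $\Theta(t_1^n)\cdots\Theta(t_4^n)$, and its transformation law is the standard one for the operators $V_n$ of \cite[\S4]{EZ}.

\begin{theorem}\label{thm:main}
We have
\[
\CZ(q)=\exp\sum_{n\geq1}q^n\,\mathsf T_n\CZ_1=\Exp\Bigg(-\frac{1}{\prod_a(1-t_a)}\sum_{n\geq1}\sum_{k\in\BZ}\sum_{\lambda\in D_{16}^+}\mathsf c\Big(nk-\frac{\lambda^2}2\Big)q^np^kw^\lambda\Bigg).
\]
\end{theorem}

\begin{proof}
Denote the middle expression by $\CZ^{\mathrm{sym}}(q)=\sum_n\CZ_n^{\mathrm{sym}}q^n$. The second equality is the computation of \cite{DMVV}. If $\CZ_1=\sum_j\varphi_j(t,w)p^j$, then summing over $b$ gives
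\[
\sum_{n\geq1}q^n\,\mathsf T_n\CZ_1=\sum_{a\geq1}\frac1a\sum_{d\geq1}\sum_k\varphi_{dk}(t^a,w^a)\,q^{ad}p^{ak}.
\]
Thus $\Log\CZ^{\mathrm{sym}}=\sum_{d,k}\varphi_{dk}\,q^dp^k$. The numerator in \eqref{eqn:Z1} is the theta series of the lattice $D_{16}^+$, and the denominator is $p\,\phi^{16}\prod_a\Theta(t_a)$. Comparing with \eqref{eqn:c} gives the stated expression.

We prove that $\CZ_n=\CZ_n^{\mathrm{sym}}$ by induction, the cases $n\leq1$ being clear. Let $n\geq2$ and assume the equality for smaller indices. Then $\CZ_n-\CZ_n^{\mathrm{sym}}$ is the coefficient of $q^n$ in $\Log\CZ-\Log\CZ^{\mathrm{sym}}$. By Proposition \ref{prop:poles} and the formula just obtained, the tame function
\[
\Psi=\eta^{12}\,\theta(\ep_1)\theta(\ep_2)\theta(\ep_3)\theta(\ep_4)\cdot\big(\CZ_n-\CZ_n^{\mathrm{sym}}\big)
\]
has entire Fourier coefficients.

Since $\Psi$ is tame, its poles lie on divisors $\mu(\ep)=\alpha+\beta\tau$, with $\mu\neq0$ and $\alpha,\beta\in\BZ$. By \eqref{eqn:principle}, there is no pole with $\beta=0$. The group $\SL_2(\BZ)$ multiplies $\Psi$ by nowhere vanishing functions, and it pulls the divisor $\mu(\ep)=k$ back to $\mu(\ep)=k(c\tau+d)$. Every pair $(\alpha,\beta)$ arises in this way. Hence $\Psi$ is holomorphic.

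Finally, we have
\[
\Psi\Big(\frac\ep\tau,\frac m\tau,-\frac1\tau\Big)=\tau^8e^{\pi i(nm^2-(n-1)\ep^2)/\tau}\,\Psi(\ep,m,\tau).
\]
Together with the invariance of $\Psi$ under translation by $\alpha\in\ft\cap\BZ^4$, this yields
\[
\Psi(\ep+\tau\alpha,m,\tau)=e^{\pi i(n-1)(2\alpha\cdot\ep+\tau\alpha^2)}\,\Psi(\ep,m,\tau).
\]
For fixed $m$ and $\tau$, the continuous function $|\Psi|\exp\big(\pi(n-1)(\im\ep)^2/\im\tau\big)$ is therefore periodic under a cocompact lattice in $\ft$, and so it is bounded. As $n\geq2$, the entire function $\Psi$ is bounded and tends to zero when $\im\ep\to\infty$. By Liouville's theorem, $\Psi=0$.
\end{proof}

\appendix
\section{The alcove formula}\label{app:alcove}
In this appendix we convert the residue sum into integrals over compact tori. The formula is in the spirit of the Brianchon-Gram relation for polytopes, and its proof uses partial fractions on a torus as in \cite{Sz}.

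Write $u=x+\tau y$ with $x,y\in\BR^r$. The walls $y_i\pm y_j\in\BZ$ and $2y_i\in\BZ$ cut $\BR^r$ into relatively open simplices, which we call \emph{faces}. Let $y_F$ be the barycentre of a face $F$, and put $I_f(y)=\int_{[0,1]^r}f(x+\tau y)\,dx$.

\begin{prop}\label{prop:alcove}
Let $\ep$ be generic, and suppose that the numbers $\im\ep_a/\im\tau$ are positive and sufficiently small. For $f=f_{r,S}$, we have
\[
\sum_{u_*\in E^r}\JK_{u_*}(f)=\frac1{(-2\pi i)^r}\sum_{F\bmod\BZ^r}(-1)^{\dim F}I_f(y_F).
\]
\end{prop}

\begin{proof}
By \eqref{eqn:charges}, each polar divisor projects to a small non-trivial translate of a wall. Every contributing point $u_*$ thus lies over a small neighbourhood of a vertex. On the other side, every face has a unique vertex at which $\xi$ is maximal. It suffices to prove the identity one vertex $y_0$ at a time. We keep on the left the points near $y_0$, and on the right the faces whose $\xi$-maximal vertex is $y_0$.

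Fix a ball $\Omega$ around $y_0$ whose closure meets only the walls through $y_0$. We can slide each relevant $y_F$ within $F$ into $\Omega$ without crossing a pole. The polar divisors over $\Omega$ project to hyperplanes
\[
\ell_j(y):=Q_j(y-y_0)+\nu_j=0,
\]
with $\nu_j>0$ small. Therefore $\ell_j(y_F)>0$ if and only if $Q_j\geq0$ on $F-y_0$. Moreover, the charges of the hyperplanes through any point $y$ are all negative on $y-y_0$, so they lie in an open half-space.

In the coordinates $z_i=e^{2\pi iu_i}$, the preimage of $\Omega$ is a Reinhardt domain. On it we have $f=h(z)/\prod_j(1-\zeta_j)$, where $h$ is holomorphic, $\zeta_j$ is a constant multiple of $z^{Q_j}$, and $|\zeta_j|=|p|^{\ell_j(y)}$. Both sides of the identity are linear and continuous in $h$. Expanding $h$ in a Laurent series, we may assume that it is a Laurent polynomial.

\emph{Partial fractions.} We claim that $f$ is then a sum of terms
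\begin{equation}\label{eqn:term}
\frac{\text{Laurent polynomial}}{\prod_{j\in J}(1-\beta_j)^{n_j}},\qquad\beta_j=\zeta_j^{k_j},\quad k_j>0,
\end{equation}
in which the $Q_j$, for $j\in J$, are linearly independent. Suppose that a term of this shape has dependent charges. Then some product $\prod\beta_j^{a_j}$, with $a_{j_0}>0$ for some $j_0$, is constant. If the constant is not $1$, the $(1-\beta_j)^{n_j}$ generate the unit ideal. If it is $1$, a power of $1-\beta_{j_0}^{a_{j_0}}$ lies in the ideal generated by the $(1-\beta_j)^{n_j}$ with $j\neq j_0$, and we multiply the numerator and the denominator by this power. In both cases we obtain a sum of terms of the same shape with smaller $J$, and the claim follows by induction.

The new polar divisors lie over the same hyperplanes, so all the residues remain defined. We may therefore assume that $f$ is a single term \eqref{eqn:term} with independent charges.

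\emph{The residues.} The integral $I_f(y)$ now depends only on the signs of $\ell_j(y)$ for $j\in J$. Hence there are constants $a_{J'}$ such that
\[
I_f(y)=\sum_{J'\subset J}a_{J'}\prod_{j\in J'}\mathbf 1_{\ell_j(y)>0}.
\]
If $J$ is not a basis, all the residues vanish. Suppose that it is a basis. Then $\beta=(\beta_j)$ is a covering of $(\BC^*)^r$ of degree $\mathsf d=|\det(k_jQ_j)|$, and $I_f(y)$ is the average of $\mathsf d^{-1}\beta_*f$ over a product of circles. The constant $a_J$ is the alternating sum of the $2^r$ values of $I_f$. In each variable, this sum takes a circle $|\beta_j|<1$ minus a circle $|\beta_j|>1$. Thus $a_J$ is $(-1)^r$ times the iterated residue of $\mathsf d^{-1}\beta_*f\prod d\beta_j/\beta_j$ at $\beta=(1,\dots,1)$.

Near a point $u_*$ of that fibre we have $\beta_j=e^{2\pi is_j}$, with $s_j=k_jQ_j(u-u_*)$. So
\[
a_J=\frac{(-2\pi i)^r}{\mathsf d}\sum_{u_*}\big(\text{coefficient of }s_1^{-1}\cdots s_r^{-1}\text{ in }f\big).
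\]
By the definition of the residue, we conclude in either case that
\begin{equation}\label{eqn:JKside}
(-2\pi i)^r\sum_{u_*}\JK_{u_*}(f)=\sum_{J'\subset J}a_{J'}\,\mathbf 1_{\xi\in\operatorname{Cone}(Q_j:\,j\in J')}.
\end{equation}
Here only a basis $J'$ can contribute, by the choice of $\xi$.

\emph{The faces.} The faces adjacent to $y_0$ define a complete simplicial fan. The cone $\mathcal C=\{Q_j\geq0:j\in J'\}$ is a union of cones of this fan. The coefficient of $a_{J'}$ in $\sum_F(-1)^{\dim F}I_f(y_F)$ is the sum of $(-1)^{\dim}$ over the cones in $\mathcal C$ all of whose rays satisfy $\xi<0$. The non-zero cones of this kind cut out a simplicial complex on the unit sphere. Scaling down the coordinates along the other rays shows that this complex is a deformation retract of $\mathcal C\cap\{\xi<0\}\cap S^{r-1}$.

The set $\mathcal C\cap\{\xi<0\}$ is convex. So the coefficient of $a_{J'}$ is $1$ if this set is empty, and $0$ otherwise. By Farkas' lemma, the set is empty exactly when $\xi\in\operatorname{Cone}(Q_j:j\in J')$. This agrees with \eqref{eqn:JKside}.
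\end{proof}

\section{A factorisation lemma}\label{app:fact}
We prove here a multigraded form of Okounkov's lemma \cite[Lemma~5.3.4]{Ok} for the affine line, in the case where the factorisation maps are defined everywhere. The proof uses a cobar complex, in the spirit of chiral Koszul duality \cite{FG}.

For a non-empty finite set $I$, let $R_I=\BC[\lambda_i:i\in I]$, with $\lambda_i$ of weight $t$. Let $M_I$ be $R_I$-modules, functorial in bijections, and graded by parity and by monomials in $t$ and finitely many auxiliary variables. Assume that each auxiliary degree of $M_I$ is a finite $R_I$-module. Assume also that the auxiliary degrees of each $M_I$ lie in a translate of one fixed strictly convex polyhedral cone. For a partition $\pi$ of $I$, put $M_\pi=\bigotimes_{B\in\pi}M_B$, and let $U_\pi\subset\BC^I$ be the locus where coordinates in different blocks are distinct.

\begin{lemma}\label{lem:fact}
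Suppose given graded $R_I$-linear maps $M_I\to M_\pi$, compatible with bijections and with refinement of partitions, which are isomorphisms over $U_\pi$. Then the coefficient of each monomial in $\mathsf u$ and the auxiliary variables in
\[
(1-t)\Log\Big(1+\sum_{k\geq1}\mathsf u^k\ch M_{\{1,\dots,k\}}^{\fS_k}\Big)
\]
is a Laurent polynomial in $t$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the lattice of partitions of $I$, with $\pi'\leq\pi$ if $\pi'$ refines $\pi$. Let $\hat1=\{I\}$ and $\Pi^\circ=\Pi\setminus\{\hat1\}$. Consider the complex
\[
L_I^k=\bigoplus_{\hat1=\pi_0>\pi_1>\dots>\pi_k}M_{\pi_k}.
\]
Its differential is the alternating sum of the insertions of one more partition into a chain, where an insertion at the end uses the map $M_{\pi_k}\to M_{\pi_{k+1}}$.

\emph{The complex computes the logarithm.} Define virtual representations $L'_I$ of $\fS_I$ recursively by $M_I=\sum_{\pi\in\Pi}L'_\pi$, where $L'_\pi=\bigotimes_{B\in\pi}L'_B$. Taking invariants shows that the logarithm in the statement is $\sum_k\mathsf u^k\ch(L'_{\{1,\dots,k\}})^{\fS_k}$. For $\sigma\in\fS_I$ and $\pi$ in the fixed poset $\Pi^\sigma$, we have
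\[
\str(\sigma,M_\pi)=\sum_{\pi'\in\Pi^\sigma,\ \pi'\leq\pi}\str(\sigma,L'_{\pi'}).
\]
By Hall's formula for the M\"obius function $\mu$ of $\Pi^\sigma$, followed by M\"obius inversion,
\[
\sum_k(-1)^k\str(\sigma,L_I^k)=\sum_{\pi\in\Pi^\sigma}\mu(\pi,\hat1)\str(\sigma,M_\pi)=\str(\sigma,L_I').
\]
So $L'_I$ is the Euler characteristic of $L_I$.

\emph{The complex is exact off the small diagonal.} Let $\lambda\in\BC^I$ have at least two distinct coordinates, and let $\pi_\lambda\in\Pi^\circ$ be the partition by equality of coordinates. After localising at $\lambda$, every map $M_\pi\to M_{\pi\wedge\pi_\lambda}$ is an isomorphism. Filter $L_I$ by the value $\nu=\pi_k\wedge\pi_\lambda$, which the differential can only preserve or decrease.

For $\nu=\pi_\lambda$, the graded piece is $M_\nu$ tensored with the augmented cochain complex of the poset $\Pi^\circ_{\geq\nu}$. For $\nu<\pi_\lambda$, it is $M_\nu$ tensored with the cochain complex of $\Pi^\circ_{\geq\nu}$ relative to the subposet
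\[
\{\pi\in\Pi^\circ:\pi\wedge\pi_\lambda>\nu\}.
\]
The poset $\Pi^\circ_{\geq\nu}$ is contractible, as it has a minimum. The subposet is contracted by $\pi\geq\pi\wedge\pi_\lambda\leq\pi_\lambda$. All the graded pieces are therefore acyclic.

In each auxiliary degree, the cohomology of $L_I$ is thus a finite $R_I$-module supported on the small diagonal. It is then finite over $\BC[\sum_i\lambda_i]$, and so are its $\fS_I$-invariants. Their character is a Laurent polynomial divided by $1-t$.
\end{proof}

\end{document}
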